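\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\CC}{\mathcal C}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\Gp}{\operatorname{Gp}}
\newcommand{\Tor}{\operatorname{Tor}}

\title[Modules over one-relator monoids]{Finiteness properties of modules over one-relator monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20M50, 20M05, 20M25, 16E05, 16P70}
\keywords{One-relator monoid, homological finiteness property, coherent ring, compression}

\begin{document}

\begin{abstract}
Let $M=\lb A\mid u=v\rb$ be any one-relator monoid. We prove that every left or right $\Z M$-module of type $\FP_2$ is of type $\FP_\infty$. The case of the trivial module is a theorem of Gray and Steinberg. The number $2$ is best possible, even over a field. However, if neither of $u,v$ is a prefix or a suffix of the other, then the algebra of $M$ over any field is coherent on at least one side, so that on that side every finitely presented module is of type $\FP_\infty$. For subspecial one-relator monoids we obtain coherence on both sides in characteristic zero.
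\end{abstract}

\maketitle

\section{Introduction}

The word problem for one-relator groups was solved by Magnus~\cite{Magnus} in 1932. The same problem for monoids $\lb A\mid u=v\rb$ remains open, although many cases were settled by Adjan, Lallement and Oganesyan~\cite{Adjan,Lallement,AO}; see the survey~\cite{NB}. It would be solved if each of these monoids had a finite complete rewriting system. Such a system forces the finiteness property $\FP_\infty$~\cite{Anick}, and one-relator groups have this property by Lyndon's Identity Theorem~\cite{Lyndon}. This led Kobayashi, who had established $\FP_3$~\cite{Kob98,Kob00}, to ask whether $\FP_\infty$ holds for all one-relator monoids.

Gray and Steinberg~\cite{GS} proved that it does. They later obtained the two-sided property bi-$\FP_\infty$ for special and for incompressible one-relator monoids~\cite{GS2}. Each of these theorems resolves one particular module, the trivial module or the regular bimodule. Here we ask which modules over a one-relator monoid are of type $\FP_\infty$. Our first main result says that the only obstructions lie in degrees at most two.

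\begin{theorema}
Let $M=\lb A\mid u=v\rb$ be a one-relator monoid. Then every left or right $\Z M$-module of type $\FP_2$ is of type $\FP_\infty$.
\end{theorema}

No condition is imposed on $u$ and $v$, and $\Z$ may be replaced by any principal ideal domain. In Costa's terminology~\cite{Costa}, the ring $\Z M$ is $2$-coherent. Over a finitely presented monoid, any module that is finitely generated as an abelian group is of type $\FP_2$. Thus Theorem~A contains~\cite[Theorem~A]{GS}, which is not used in our proof. It also shows that every finitely presented one-sided ideal of $\Z M$ is of type $\FP_\infty$.

The conclusion of Theorem~A does not follow from bi-$\FP_\infty$, or even from the existence of a finite complete rewriting system. A direct product of three free groups of rank two has such a system, but it has a subgroup, and hence a permutation module, that is of type $\FP_2$ and not of type $\FP_3$; see~\cite{Bieri}. The conclusion is automatic for rings of global dimension at most two. One-relator monoids, however, can have infinite cohomological dimension even when they are torsion-free~\cite{GS}.

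To replace $\FP_2$ by $\FP_1$ is to ask for coherence of the monoid ring. Jaikin-Zapirain and Linton~\cite{JL} proved that group algebras of one-relator groups are coherent in characteristic zero. For monoids the answer depends on the side.

\begin{theoremb}
Let $M=\lb A\mid u=v\rb$ with $|v|\le |u|$, and let $K$ be a field.
\begin{itemize}
\item[(i)] If $v$ is neither a prefix nor a suffix of $u$, then $KM$ is left coherent or right coherent.
\item[(ii)] If $v$ is both a prefix and a suffix of $u$, and $K$ has characteristic zero, then $KM$ is left and right coherent.
\item[(iii)] If $M=\lb a,b\mid aaba=abab\rb$, then neither $KM$ nor $\Z M$ is right coherent. In particular, $\FP_2$ cannot be weakened to $\FP_1$ in Theorem~A.
\end{itemize}
\end{theoremb}

A coherent side in (i) is found by comparing the lengths of the longest common prefix and suffix of $u$ and $v$, and this rule is sharp for every pair of lengths; see Theorem~\ref{t:B}. We do not settle one-sided coherence when $v$ is a prefix or a suffix of $u$ but not both.

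The paper is arranged as follows. Section~\ref{s:prelim} collects background, and Section~\ref{s:outline} gives the full statements and an outline of the proofs. In Section~\ref{s:compress} we compress $M$ to a category with one defining relation. Its relation bimodule is computed in Section~\ref{s:relation}, where Theorem~A is proved. Section~\ref{s:subspecial} proves Theorem~B(ii), Sections~\ref{s:count} and~\ref{s:coherence} prove Theorem~B(i), and Section~\ref{s:examples} contains the incoherent examples.

\section{Preliminaries}\label{s:prelim}

Throughout, $A$ is a finite alphabet, $k$ is a principal ideal domain, possibly a field, and $K$ is a field. Unadorned tensor products are over the coefficient ring. Modules are right modules unless we say otherwise. Statements about left modules follow by reversing the defining relation.

\subsection*{Finiteness properties}
A module is of \emph{type $\FP_j$} if it has a projective resolution that is finitely generated in degrees at most $j$. It is of type $\FP_\infty$ if this holds for all $j$, or equivalently if it has a resolution by finitely generated free modules. We use the following facts freely; see~\cite[Proposition~1.4]{Bieri} and~\cite{Brown}.

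\begin{lemma}\label{l:fp}
Let $0\to V'\to V\to V''\to 0$ be exact.
\begin{enumerate}
\item If $V'$ and $V''$ are of type $\FP_j$, then so is $V$.
\item If $V'$ is of type $\FP_{j-1}$ and $V$ is of type $\FP_j$, then $V''$ is of type $\FP_j$.
\item If $V$ is of type $\FP_{j-1}$ and $V''$ is of type $\FP_j$, then $V'$ is of type $\FP_{j-1}$.
\end{enumerate}
Moreover, if $C_j\to\dots\to C_0\to V\to0$ is exact and each $C_i$ is of type $\FP_{j-i}$, then $V$ is of type $\FP_j$.
\end{lemma}

A ring is \emph{right coherent} if every homomorphism between finitely generated free modules has finitely generated kernel. It is equivalent to ask that every finitely presented module be of type $\FP_2$, or that every such module be of type $\FP_\infty$.

\begin{lemma}\label{l:fg}
Let $R$ and $R'$ be rings.
\begin{enumerate}
\item If $R\subseteq R'$, and $P$ is a projective $R$-module with $P\otimes_RR'$ finitely generated over $R'$, then $P$ is finitely generated.
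\item Let $W$ be an $R$-$R'$-bimodule that is faithfully flat over $R$. If $Y$ is an $R$-module with $Y\otimes_RW$ finitely generated over $R'$, then $Y$ is finitely generated.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), write $P$ as a summand of a free module. Only finitely many coordinates are non-zero on $P\otimes_RR'$, and hence on $P$. So $P$ is a summand of a finitely generated free module. For (2), some finitely generated $Y_0\subseteq Y$ satisfies $(Y/Y_0)\otimes_RW=0$, and then $Y=Y_0$.
\end{proof}

\subsection*{The complex of a presentation}
Let $F$ be the tensor ring of a bimodule $X$ over a ring $E$, and let $R=F/\mathfrak a$. There is a standard exact sequence of $R$-bimodules
\begin{equation}\label{eq:BD}
\mathfrak a/\mathfrak a^2\longrightarrow R\otimes_EX\otimes_ER\longrightarrow R\otimes_ER\longrightarrow R\longrightarrow0,
\end{equation}
whose first map is induced by the universal derivation~\cite{BD}. The surjection onto $R$ splits as a map of left modules, so the sequence stays exact after applying $V\otimes_R-$ for any module $V$.

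Here is the case we use most. Let $Q$ be a finite directed graph with vertex set $Q_0$ and edge set $Q_1$, where the edge $x$ runs from $\iota x$ to $\tau x$. Paths are composed from left to right. Let $\CC$ be the category generated by $Q$ subject to one relation $u=v$ between paths from $o$ to $o'$. Write $\Lambda=k\CC$ for its algebra and $e_i$ for the identity arrow at $i$. For every $\Lambda$-module $V$ we obtain an exact sequence
\begin{equation}\label{eq:complex}
Ve_o\otimes e_{o'}\Lambda\xrightarrow{\partial_2}\bigoplus_{x\in Q_1}Ve_{\iota x}\otimes e_{\tau x}\Lambda\xrightarrow{\partial_1}\bigoplus_{i\in Q_0}Ve_i\otimes e_i\Lambda\to V\to0 .
\end{equation}
We write $z[x]\lambda$ for the element $z\otimes\lambda$ of the summand indexed by $x$. Then $\partial_1(z[x]\lambda)=zx\otimes\lambda-z\otimes x\lambda$ and
\begin{equation}\label{eq:fox}
\partial_2(z\otimes\lambda)=\sum_{u=\alpha x\beta}z\alpha[x]\beta\lambda-\sum_{v=\alpha x\beta}z\alpha[x]\beta\lambda ,
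\end{equation}
where the sums run over the occurrences of edges in $u$ and in $v$. Monoids are the case of a single vertex.

\subsection*{Results from the literature}
We quote the following theorems.
\begin{itemize}
\item[(R1)] Let $u,v\in A^+$ have different first letters. Then $\lb A\mid u=v\rb$ is left cancellative. If the last letters also differ, its natural map to the group $\Gp\lb A\mid u=v\rb$ is injective~\cite{Adjan}.
\item[(R2)] The group of units of $\lb A\mid w=1\rb$ is a finitely generated one-relator group~\cite{Adjan}.
\item[(R3)] Let $r$ be a non-empty cyclically reduced word that is not a proper power, and let $G=\Gp\lb A\mid r\rb$. Then $G$ is left orderable~\cite{Brodskii,BH}, no non-empty proper factor of $r$ is trivial in $G$~\cite{Weinbaum}, and $KG$ embeds in a division ring for every field $K$~\cite{LL}.
\item[(R4)] For $r$ as in (R3) and $q\ge1$, the element $r$ has order $q$ in $\Gp\lb A\mid r^q\rb$, and this group is virtually torsion-free~\cite{LS,FKS}. Hence $r$ has order $q$ in some finite quotient.
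\item[(R5)] Group algebras of one-relator groups over fields of characteristic zero are coherent~\cite[Theorem~1.1]{JL}.
\item[(R6)] Over a free associative $K$-algebra of any rank, submodules of free modules are free~\cite{Cohn}. In particular these algebras are coherent.
\end{itemize}

\section{Statement of results and proof outline}\label{s:outline}

Let $M=\lb A\mid u=v\rb$ with $|v|\le|u|$. We may assume that $u\ne v$, since a free monoid can be presented with one extra generator set equal to $1$. Let $p$ be the longest common prefix and $s$ the longest common suffix of $u$ and $v$; these may overlap. As in~\cite{Kob00}, the relation is \emph{subspecial} if $v$ is both a prefix and a suffix of $u$.

\begin{theorem}[Theorem A]\label{t:A}
For every principal ideal domain $k$, every left or right $kM$-module of type $\FP_2$ is of type $\FP_\infty$. This applies in particular to every $kM$-module that is finitely generated over $k$.
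\end{theorem}

\begin{theorem}[Theorem B]\label{t:B}
Let $K$ be a field.
\begin{enumerate}
\item Suppose that $v$ is neither a prefix nor a suffix of $u$. Then $KM$ is right coherent if $|p|\le|s|$, and left coherent if $|s|\le|p|$.
\item If the relation is subspecial and $K$ has characteristic zero, then $KM$ is left and right coherent.
\item For all $i>j\ge0$ there is a relation as in \textup{(1)}, with $|p|=i$ and $|s|=j$, such that $kM$ is not right coherent for any $k$. For $(i,j)=(1,0)$ one may take $aaba=abab$.
\end{enumerate}
\end{theorem}

The positive results share a first step. Put $n=\min(|p|,|s|)$ and read a word as the sequence of its factors of length $n+1$. This recoding is due to Adjan and Oganesyan~\cite{AO}, and is called strong compression in~\cite{NB}. It makes an ideal of $M$ with finite complement into a one-relator category $\CC$. The kernel of a matrix over $kM$ then differs from the kernel of a matrix over $k\CC$ by a finitely generated $k$-module, and this lets us transfer finiteness properties from $\CC$ to $M$. After tensoring with the group ring of a suitable finite group, every $k$-free $k\CC$-module has projective dimension at most two. Theorem~\ref{t:A} follows from these two facts.

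For subspecial relations we reduce coherence to the corresponding property of a one-relator group. In the situation of Theorem~\ref{t:B}(1) the monoid need not be cancellative. There we write the kernel of a matrix as a quotient of a projective module, bound the rank of this module by an Euler characteristic count, and pass from finite rank to finite generation by way of a cancellative quotient.

\section{Compression to a category}\label{s:compress}

\subsection*{The category}
Let $n=\min(|p|,|s|)$. For all words $\alpha,\beta$, the words $\alpha u\beta$ and $\alpha v\beta$ have length at least $n$, the same first $n$ letters and the same last $n$ letters. So the elements of $M$ represented by words of length at least $n$ form an ideal $M_n$ with finite complement, and each of them has a well-defined prefix and suffix in $A^n$.

Let $\CC$ have object set $A^n$ and arrow set $M_n$, with each arrow running from its prefix to its suffix. For $w\in A^n$, the composite of $\alpha w$ and $w\beta$ is $\alpha w\beta$. This is independent of the representatives, because it is both the product in $M$ of the first arrow with $\beta$, and the product of $\alpha$ with the second arrow.

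Let $Q$ be the de Bruijn graph with $Q_0=A^n$ and $Q_1=A^{n+1}$. Listing the factors of length $n+1$ in order gives a bijection $w\mapsto w^\sharp$ from the words of length at least $n$ to the paths in $Q$. Words of length $n$ correspond to empty paths.

\begin{proposition}\label{p:cases}
The category $\CC$ is generated by $Q$ subject to the relation $u^\sharp=v^\sharp$. At least one of the following holds:
\begin{itemize}
\item[(a)] $u^\sharp$ and $v^\sharp$ are non-empty and have different first edges;
\item[(b)] $u^\sharp$ and $v^\sharp$ are non-empty and have different last edges;
\item[(c)] $v^\sharp$ is empty and $u^\sharp$ is a non-empty closed path.
\end{itemize}
Case \textup{(c)} occurs exactly when $u=v$ is subspecial.
\end{proposition}
\begin{proof}
Replacing a factor $u$ of $w$ by $v$ is the same as replacing a subpath $u^\sharp$ of $w^\sharp$ by $v^\sharp$. This gives the presentation. The relation is subspecial exactly when $n=|v|$, which is case (c). Otherwise (a) holds if $n=|p|$, and (b) holds if $n=|s|$.
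\end{proof}

\subsection*{Transferring finiteness properties}
Put $R=kM$, $I=kM_n$ and $\Lambda=k\CC$. Thus $I$ and $\Lambda$ are the same $k$-module. Right multiplication by $R$ on $I$ commutes with left multiplication in $\Lambda$, so it is given by a ring homomorphism $R\to\Lambda$. In this way every $\Lambda$-module becomes an $R$-module, and $\Lambda$ becomes the right ideal $I$, which is generated by the finite set $A^n$.

Likewise, left multiplication by $R$ commutes with right multiplication in $\Lambda$. So an $R$-linear map $H\colon R^m\to R^l$ restricts to a $\Lambda$-linear map $H'\colon\Lambda^m\to\Lambda^l$. We have $\ker H'=\ker H\cap I^m$, and therefore
\begin{equation}\label{eq:cofinite}
\ker H/\ker H'\subseteq(R/I)^m\quad\text{is finitely generated over }k.
\end{equation}

\begin{lemma}\label{l:finite}
An $R$-module $T$ that is finitely generated over $k$ is of type $\FP_2$.
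\end{lemma}
\begin{proof}
A finite free resolution of $T$ over $k$ induces one of $T\otimes R$ over $R$. Apply Lemma~\ref{l:fp} to the sequence \eqref{eq:complex} for $M$ and $T$.
\end{proof}

\begin{proposition}\label{p:transfer}
\begin{enumerate}
\item If every $\Lambda$-module of type $\FP_2$ is of type $\FP_\infty$, then the same is true of $R$-modules.
\item If $\Lambda$ is right coherent, then so is $R$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) We prove by induction on $j\ge2$ that every $R$-module of type $\FP_2$ is of type $\FP_j$. Suppose this holds for $j$. By Lemma~\ref{l:finite}, every $R$-module that is finitely generated over $k$ is then of type $\FP_j$. Applying this to $R/I$ shows that $I$ is of type $\FP_{j-1}$.

Let $V$ be of type $\FP_2$, and write it as the cokernel of a map $H\colon R^m\to R^l$ with finitely generated kernel. By \eqref{eq:cofinite}, the module $\ker H/\ker H'$ is of type $\FP_j$. So $\ker H'$ is finitely generated over $R$, and hence over $\Lambda$. The cokernel of $H'$ is therefore of type $\FP_2$ over $\Lambda$, and so of type $\FP_\infty$. It follows that $\ker H'$ has a resolution by finitely generated free $\Lambda$-modules.

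Over $R$ this is a resolution by finite sums of copies of $I$. By Lemma~\ref{l:fp}, $\ker H'$ is of type $\FP_{j-1}$ over $R$, and then so is $\ker H$. Thus $V$ is of type $\FP_{j+1}$.

(2) For any $H$, the module $\ker H'$ is finitely generated over $\Lambda$, and hence over $R$. Now use \eqref{eq:cofinite}.
\end{proof}

\subsection*{Returning to monoids}
Let $M^\sharp$ be the monoid $\lb Q_1\mid u^\sharp=v^\sharp\rb$. It is also presented by taking all arrows of $\CC$ as generators, with rules that compose two adjacent composable arrows or delete an identity arrow. These rules shorten words, and their overlaps resolve by the category axioms. So each element of $M^\sharp$ has a unique normal form: a sequence of non-identity arrows in which no two consecutive terms are composable. In particular, the functor $\CC\to M^\sharp$ is injective on the set of arrows with a given source, and on the set of arrows with a given target.

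\begin{proposition}\label{p:sharp}
If $kM^\sharp$ is right coherent, then so is $kM$.
\end{proposition}
\begin{proof}
Let $W$ be the free $k$-module on $Q_0\times M^\sharp$. It is a finitely generated free right $kM^\sharp$-module. It becomes a $\Lambda$-$kM^\sharp$-bimodule if an arrow $\lambda$ from $j$ to $i$ sends $(i,y)$ to $(j,\lambda y)$ and kills all pairs with another first entry.

Call $(i,y)$ reduced if the normal form of $y$ does not begin with an arrow with source $i$. By the normal form, each pair is uniquely of the form $\lambda\cdot(i,y)$ with $(i,y)$ reduced and $\lambda$ an arrow ending at $i$. Thus $W$ is a direct sum of left modules $\Lambda e_i$. Every $i$ occurs, since $(i,1)$ is reduced. So $W$ is faithfully flat over $\Lambda$.

If $Y$ is the kernel of a map $\Lambda^m\to\Lambda^l$, then $Y\otimes_\Lambda W$ is the kernel of the induced map $W^m\to W^l$, and is finitely generated. By Lemma~\ref{l:fg}(2), $\Lambda$ is right coherent. Apply Proposition~\ref{p:transfer}(2).
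\end{proof}

\section{The relation bimodule and the proof of Theorem A}\label{s:relation}

Let $u^\sharp$ run from $o$ to $o'$. In case (c) of Proposition~\ref{p:cases}, write $u^\sharp=r^q$ with $r$ not a proper power. Then $r$ is a closed path at $o=o'$. By (R4) there is a functor $\lambda\mapsto\bar\lambda$ from $\CC$ to a finite group $\Gamma$ in which $\bar r$ has order $q$. So $r$ generates a cyclic group $C$ of order $q$, which acts freely on the arrows ending at $o$ and on the arrows starting at $o$. In cases (a) and (b), let $C$ and $\Gamma$ be trivial.

The next result is the identity theorem for $\CC$. For monoids with $C$ trivial it follows from Kobayashi's asphericity results~\cite{Kob98,Kob00}; see~\cite[Section~8]{GS2}. In case (c) we use an extremal edge in an ordered group, as in~\cite{HW,LW}.

\begin{proposition}\label{p:identity}
For $V=\Lambda$, the kernel of $\partial_2$ in \eqref{eq:complex} is the kernel of the natural map $\Lambda e_o\otimes e_{o'}\Lambda\to\Lambda e_o\otimes_{kC}e_{o'}\Lambda$.
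\end{proposition}
\begin{proof}
In case (a), write $u^\sharp=au'$ with $a\in Q_1$. By (R1), $M^\sharp$ and hence $\CC$ are left cancellative, and no non-empty path represents an identity. So setting $\lambda<\lambda\alpha$ for non-empty paths $\alpha$ defines a strict partial order on arrows. Let $\xi=\sum_\lambda\lambda\otimes y_\lambda$ be non-zero, and choose $\lambda$ minimal with $y_\lambda\ne0$. Every occurrence of $a$ in \eqref{eq:fox}, other than the first edge of $u^\sharp$, has $\alpha$ non-empty. Hence the terms of $\partial_2\xi$ beginning with $\lambda[a]$ add up to $\lambda[a]u'y_\lambda$. This is non-zero by left cancellativity. Case (b) is dual.

In case (c) we have $\partial_2=\delta\nu$, where
\[
\nu(\lambda\otimes\mu)=\sum_{i=0}^{q-1}\lambda r^i\otimes r^{q-1-i}\mu,\qquad
\delta(\lambda\otimes\mu)=\sum_{r=\alpha x\beta}\lambda\alpha[x]\beta\mu .
\]
The permutation $\sigma\colon\lambda\otimes\mu\mapsto\lambda r\otimes r^{-1}\mu$ of the basis has all its orbits of size $q$, and $\nu$ is $1+\sigma+\dots+\sigma^{q-1}$ followed by a bijection. So $\ker\nu$ is the image of $1-\sigma$, which is the kernel named in the statement. It remains to prove that $\delta$ is injective.

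Fix a left-invariant order on $G=\Gp\lb Q_1\mid r\rb$, and compare arrows by their images in $G$. Fix an edge $x$ occurring in $r$. By (R3), the prefixes $\alpha$ in the factorisations $r=\alpha x\beta$ are distinct in $G$. Let $r=\alpha_0x\beta_0$ be the factorisation with the largest prefix. Given $\xi\ne0$, choose $\lambda\otimes\mu$ in its support with $\lambda\alpha_0$ as large as possible.

Suppose that $\lambda_1\alpha[x]\beta\mu_1=\lambda\alpha_0[x]\beta_0\mu$, where $\lambda_1\otimes\mu_1$ is in the support and $r=\alpha x\beta$. In $G$ we have
\[
\lambda\alpha_0=\lambda_1\alpha\le\lambda_1\alpha_0\le\lambda\alpha_0 .
\]
So $\alpha=\alpha_0$ and $\beta=\beta_0$. Since $r^q=e_o$, the arrow $\alpha_0$ is right invertible and $\beta_0$ is left invertible in $\CC$. Hence $\lambda_1=\lambda$ and $\mu_1=\mu$. Thus $\lambda\alpha_0[x]\beta_0\mu$ has non-zero coefficient in $\delta\xi$.
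\end{proof}

If $V$ is a $\Lambda$-module and $Y$ is a $k\Gamma$-module, then $V\otimes Y$ is a $\Lambda$-module under $(z\otimes y)\lambda=z\lambda\otimes y\bar\lambda$. Write $V^\Gamma=V\otimes k\Gamma$. The functor $V\mapsto V^\Gamma$ is exact. It preserves finitely generated free modules, since $\Lambda^\Gamma$ is free on the elements $1\otimes\gamma$ with $\gamma\in\Gamma$.

\begin{corollary}\label{c:pd}
If the $\Lambda$-module $V$ is free over $k$, then $V^\Gamma$ has projective dimension at most $2$.
\end{corollary}
\begin{proof}
By Proposition~\ref{p:identity} there is an exact sequence of bimodules
\[
0\to\Lambda e_o\otimes_{kC}e_{o'}\Lambda\to\bigoplus_x\Lambda e_{\iota x}\otimes e_{\tau x}\Lambda\to\bigoplus_i\Lambda e_i\otimes e_i\Lambda\to\Lambda\to0 .
\]
As $e_{o'}\Lambda$ is free over $kC$, all the terms are projective left modules. So the sequence stays exact after applying $V^\Gamma\otimes_\Lambda-$. The result is a projective resolution of $V^\Gamma$, because each $V^\Gamma e_i$ is free over $k$ and $V^\Gamma e_o=Ve_o\otimes k\Gamma$ is free over $kC$.
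\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:A}]
By Lemma~\ref{l:finite} and Proposition~\ref{p:transfer}(1), it suffices to show that a $\Lambda$-module $V$ of type $\FP_2$ is of type $\FP_\infty$. Choose an exact sequence
\[
0\to P\to F_2\to F_1\to F_0\to V\to0
\]
with each $F_i$ finitely generated and free. The image of $F_1$ in $F_0$ is free over $k$. Applying Corollary~\ref{c:pd} to this image shows that $P^\Gamma$ is projective.

Let $k'$ be the field of fractions of $k$. By Corollary~\ref{c:pd} over $k'$, the module $k'\otimes V^\Gamma$ has projective dimension at most $2$ over $k'\CC$. So $k'\otimes P^\Gamma$ is a summand of $k'\otimes F_2^\Gamma$ and is finitely generated. By Lemma~\ref{l:fg}(1), $P^\Gamma$ is finitely generated. Thus $V^\Gamma$ is of type $\FP_\infty$.

Finally, since $\Gamma$ is finite, the trivial module $k$ has a resolution $Y_\bullet$ by finitely generated free $k\Gamma$-modules. It splits over $k$, so $V\otimes Y_\bullet$ is a resolution of $V$ by finite sums of copies of $V^\Gamma$. By Lemma~\ref{l:fp}, $V$ is of type $\FP_\infty$.
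\end{proof}

\section{Coherence for subspecial monoids}\label{s:subspecial}

If $u=v$ is subspecial, then $M^\sharp$ has a defining relation of the form $w=1$. So Theorem~\ref{t:B}(2) follows from Proposition~\ref{p:sharp}, (R2), (R5) and the next result, which holds in any characteristic.

\begin{theorem}\label{t:special}
Let $S=\lb A\mid w=1\rb$ have group of units $G$. If $KG$ is coherent, then $KS$ is right coherent.
\end{theorem}

\subsection*{Normal forms}
We need a version of the normal form of Adjan and Zhang~\cite{Adjan,Zhang}, and we include its short proof. Let $B\subseteq A$ be the set of non-invertible letters, let $\Pi=G*B^*$, and let $\pi\colon\Pi\to S$ be the natural surjection. Each element of $\Pi$ is uniquely of the form $g_0x_1g_1\cdots x_lg_l$ with $g_i\in G$ and $x_i\in B$. Its \emph{blocks} are the factors $x_ig_i\cdots x_j$ with $i\le j$. Such a block is \emph{initial} if $i=1$ and \emph{terminal} if $j=l$.

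Let $\Omega$ be the set of blocks that are invertible in $S$ and contain no shorter invertible block. An initial block of a member of $\Omega$ is right invertible, and a terminal block is left invertible. Therefore:
\begin{itemize}
\item[($*$)] a block that is initial in $\omega\in\Omega$ and terminal in $\omega_1\in\Omega$ is equal to both.
\end{itemize}
So distinct occurrences of members of $\Omega$ are disjoint, and the rules $\omega\to\pi(\omega)\in G$ form a terminating and confluent system on $\Pi$.

Any $y\in\Pi$ with $\pi(y)$ invertible reduces to $\pi(y)$. In particular $w$ reduces to $1$, so there is a homomorphism from $S$ to the quotient of $\Pi$ by these rules. It is surjective, because any word representing $g\in G$ reduces to $g$, and $\pi$ induces a left inverse for it. Hence we may identify $S$ with the set of irreducible elements of $\Pi$. In particular, $S$ is a free left $G$-set.

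The set $\Omega$ is finite. Indeed, $\Pi$ is finitely generated by (R2) and $S$ is finitely presented, so finitely many of the rules generate the whole congruence. These rules are still confluent, and an omitted $\omega$ would be irreducible for them. As $\omega$ is congruent to $\pi(\omega)$, none is omitted.

The elements $gx$ with $g\in G$ and $x\in B$ freely generate a submonoid $(GB)^*$ of $\Pi$. Let $T$ consist of the irreducible $y\in(GB)^*$ such that no terminal block of $y$ is an initial block of a member of $\Omega$. If $y\in T$ and $y'$ is irreducible, then $yy'$ is irreducible. By ($*$),
\begin{equation}\label{eq:T}
\beta\in T\quad\text{whenever }\alpha x\beta\in\Omega\text{ with }x\in B .
\end{equation}

\begin{lemma}\label{l:T}
The set $T$ is a free submonoid of $S$, and $S$ is a free left $T$-set.
\end{lemma}
\begin{proof}
A terminal block of a product $yy'$ of members of $T$ is either terminal in $y'$ or begins with a terminal block of $y$. So $T$ is a submonoid. It is closed under taking suffixes in $(GB)^*$, so it is freely generated by a prefix code. Removing code words from the left for as long as possible writes each irreducible element uniquely as $yy'$, where $y\in T$ and $y'$ is irreducible with no code word as a prefix. All such products are irreducible, so these $y'$ form a basis.
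\end{proof}

\subsection*{Reduction to the group of units}
\begin{proof}[Proof of Theorem~\ref{t:special}]
Put $R=KS$ and let $V$ be a finitely presented $R$-module. The sequence \eqref{eq:BD} with $E=KG$ and $F=K\Pi$ gives an exact sequence
\[
V^\Omega\otimes R\xrightarrow{\partial_2}V^B\otimes R\xrightarrow{\partial_1}V\otimes_{KG}R\to V\to0 .
\]
Here $V^\Omega$ and $V^B$ are direct sums of copies of $V$, and
\[
\partial_1(z[x]y)=zx\otimes y-z\otimes xy,\qquad \partial_2(z[\omega]y)=\sum_{\omega=\alpha x\beta,\ x\in B}z\alpha[x]\beta y .
\]

Fix a finite presentation of $V$ with generators $z_i$, whose relations are linear combinations of terms $z_i\gamma$ with $\gamma\in A^*$. Let $V_0$ be the span of the $z_i$ and of all $z_i\alpha$ with $\alpha$ a prefix of one of these words $\gamma$. Let $X$ be the $KG$-submodule of $V$ generated by $V_0$ and the spaces $V_0x$ with $x\in B$. Since $R$ is free over $KG$, we have $X\otimes_{KG}R\subseteq V\otimes_{KG}R$. Put $Y=\partial_1(V_0^B\otimes R)$. Modulo $Y$ we have $z_i\alpha\otimes1=z_i\otimes\alpha$ for each of the above prefixes. So the elements $z_i\otimes1$ generate $(X\otimes_{KG}R)/Y$ and satisfy the relations of $V$. This gives an exact sequence
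\begin{equation}\label{eq:X}
0\to Y\to X\otimes_{KG}R\to V\to0 .
\end{equation}

We claim that $Y$ is finitely presented. The kernel of $V_0^B\otimes R\to Y$ is $\partial_2(P)$, where $P=\partial_2^{-1}(V_0^B\otimes R)$. So it is enough to show that $P$ is finitely generated.

Let $\eta=\sum z_{\omega,y}[\omega]y\in P$, with $y$ ranging over $S$. Fix $\omega$ and $y$, and write $\omega=x\omega'$ with $x\in B$. Suppose that $\omega_1=\alpha x\beta\in\Omega$ and $\beta y_1=\omega'y$ in $S$. By \eqref{eq:T} both sides are irreducible, so they are equal in $\Pi$. Hence one of $x\beta$ and $\omega$ is an initial block of the other. By ($*$) and the definition of $\Omega$, this forces $\omega_1=x\beta=\omega$, and then $y_1=y$. So the coefficient of $[x]\omega'y$ in $\partial_2\eta$ is exactly $z_{\omega,y}$, and therefore $z_{\omega,y}\in V_0$.

Thus $P$ is the kernel of the map $V_0^\Omega\otimes R\to(V/V_0)^B\otimes R$ induced by $\partial_2$. By \eqref{eq:T}, this map is left multiplication by a finite matrix over $KT$. By Lemma~\ref{l:T} and (R6), the algebra $KT$ is coherent and $R$ is a flat left $KT$-module. So $P$ is finitely generated, which proves the claim.

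By \eqref{eq:X}, $X\otimes_{KG}R$ is now finitely presented. Applying Lemma~\ref{l:fg}(2) to the relations among a finite generating set of $X$ shows that $X$ is finitely presented over $KG$. By hypothesis $X$ is then of type $\FP_\infty$, and hence so is the $R$-module $X\otimes_{KG}R$. A second use of \eqref{eq:X} shows that $V$ is of type $\FP_2$.
\end{proof}

\section{A counting lemma and an injectivity lemma}\label{s:count}

In this section and the next we consider a monoid $S=\lb A\mid u=v\rb$ such that
\begin{equation}\label{eq:hyp}
\begin{gathered}
u=u_0s\quad\text{and}\quad v=v_0s,\quad\text{where } s\in A^* \text{ and } u_0,v_0\in A^+,\\
u_0\text{ and }v_0\text{ have different first letters and different last letters.}
\end{gathered}
\end{equation}
Put $F=KA^*$, $f=u-v$ and $g=u_0-v_0$, so that $f=gs$. Put also
\[
R=KS=F/FfF,\qquad \bar S=\lb A\mid u_0=v_0\rb,\qquad\bar R=K\bar S .
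\]
Then $\bar R$ is a quotient of $R$. The word $u_0v_0^{-1}$ is cyclically reduced. It is not a proper power, since it contains letters of both signs and no negative letter precedes a positive one. So by (R1) and (R3), $\bar S$ is cancellative and $\bar R$ embeds in a division ring $D$.

Let $J$ be a submodule of $F^l$. It is free by (R6). Write
\[
N=F^l/J,\qquad Z(J)=\{z\in N: zf=0\}.
\]

Our first lemma is a linear analogue of Wise's $w$-cycles inequality~\cite{HW,LW}. A version for modules over free group algebras is due to Shomroni and Ta Shma~\cite{ST}; in our setting the letters need not act injectively. The two cases of the proof follow the usual alternative in the theory of non-positive immersions~\cite{Wise}: either there is a free face, or there is a bound on the Euler characteristic.

\begin{lemma}\label{l:count}
If $J$ has finite rank $\rho$, then $\dim_KZ(J)\le\rho$.
\end{lemma}
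\begin{proof}
Let every letter act on $K$ as the identity. Then $\Tor_1^F(N,K)$ is the kernel of
\[
\partial\colon N^A\to N,\qquad(y_x)_{x\in A}\mapsto\sum_xy_x(x-1).
\]
It also embeds in $J\otimes_FK=K^\rho$. So $\dim\ker\partial\le\rho$.

For a finite-dimensional subspace $Z\subseteq Z(J)$ and $x\in A$, let $C_x(Z)\subseteq N$ be the sum of the spaces $Z\alpha$, where $\alpha x$ is a prefix of $u_0$ or of $v_0$, and the spaces $Zg\alpha$, where $\alpha x$ is a prefix of $s$. Put
\[
E(Z)=\bigoplus_xC_x(Z)\subseteq N^A,\qquad C(Z)=\sum_xC_x(Z)\subseteq N .
\]
It suffices to prove that $\dim(E(Z)\cap\ker\partial)\ge\dim Z$, and we do so by induction on $\dim Z$.

We have $Zg\subseteq C(Z)$. This is clear if $s$ is non-empty, and $Zg=0$ otherwise. Consider a spanning vector of $C_x(Z)$, given by some $z\in Z$ and some occurrence of $x$. Its product with $x$ is $zu_0$ if the occurrence is the last letter of $u_0$, and is $zv_0$ if it is the last letter of $v_0$. In all other cases the product lies in $C(Z)$; for the last letter of $s$ it is $zf=0$.

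Suppose first that $Zu_0\subseteq C(Z)$. Then also $Zv_0\subseteq C(Z)$, so $\partial$ maps $E(Z)$ into $C(Z)$. If $a\ne b$ are the first letters of $u_0$ and $v_0$, then $Z\subseteq C_a(Z)\cap C_b(Z)$. Hence $\dim C(Z)\le\dim E(Z)-\dim Z$, and the inequality follows.

Otherwise, choose a linear functional $\varphi$ on $N$ that vanishes on $C(Z)$ but not on $Zu_0$. Then $Z'=\{z\in Z:\varphi(zu_0)=0\}$ has codimension one in $Z$. Let $c$ be the last letter of $u_0$, and define $\psi\colon N^A\to K$ by $\psi((y_x))=\varphi(y_cc)$. Since $v_0$ does not end in $c$, the functional $\psi$ vanishes on $E(Z')$. For $z\in Z\setminus Z'$ put
\[
\zeta=\sum_{u_0=\alpha x\beta}z\alpha[x]-\sum_{v_0=\alpha x\beta}z\alpha[x]+\sum_{s=\alpha x\beta}zg\alpha[x]\in E(Z),
\]
where $[x]$ indicates the coordinate. Then
\[
\partial\zeta=(zu_0-z)-(zv_0-z)+(zgs-zg)=0,\qquad\psi(\zeta)=\varphi(zu_0)\ne0 .
\]
So $E(Z)\cap\ker\partial$ strictly contains $E(Z')\cap\ker\partial$, which completes the induction.
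\end{proof}

Define an $R$-linear map
\[
c_J\colon Z(J)\otimes R\to J\otimes_FR,\qquad z\otimes y\mapsto\tilde zf\otimes y,
\]
where $\tilde z\in F^l$ is a lift of $z$. The choice of lift does not matter, since $f=0$ in $R$.

\begin{lemma}\label{l:inj}
The map $c_J\otimes_R\bar R$ is injective.
\end{lemma}
\begin{proof}
Let $z_1,\dots,z_l\in N$ be the images of the basis vectors $b_1,\dots,b_l$ of $F^l$. Define a linear map $d\colon F^l\to N^A\otimes\bar R$ by $d(b_iw)=\sum_{w=\alpha x\beta}z_i\alpha[x]\beta$ for $w\in A^*$. If $\tilde z\in F^l$ has image $z\in N$, then
\[
d(\tilde zw)=d(\tilde z)w+\sum_{w=\alpha x\beta}z\alpha[x]\beta .
\]
So $d$ is $F$-linear on $J$ and induces a map on $J\otimes_F\bar R$. Its composite with $c_J\otimes_R\bar R$ is given by the formula \eqref{eq:fox} for $\partial_2$. We show that this composite is injective.

The monoid $\bar S$ is cancellative, and no non-empty word represents its identity. So setting $y\prec\alpha y$ for $\alpha\in A^+$ defines a strict partial order on $\bar S$. Let $\xi=\sum_{y\in\bar S}z_y\otimes y$ be non-zero, and choose $y$ with $z_y\ne0$ and $uy$ maximal. Write $u=au'$ with $a\in A$. Every other occurrence of $a$ in $u$ or $v$ gives a factorisation $\alpha a\beta$ with $\alpha$ non-empty. If $\beta y_1=u'y$ for such an occurrence, then $uy_1=\alpha a\beta y_1=\alpha uy$ in $\bar S$, so $z_{y_1}=0$. Also $u'y_1=u'y$ implies $y_1=y$. Hence the coefficient of $[a]u'y$ in $\partial_2\xi$ is $z_y\ne0$.
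\end{proof}

\section{Completing the proof of one-sided coherence}\label{s:coherence}

The use of a division ring to show that a projective module of syzygies is finitely generated comes from~\cite{JL}. Our ring $R$ has zero divisors when $s$ is non-empty, so we use the division ring for $\bar R$ and then lift the conclusion to $R$ with the following form of Nakayama's lemma. Let $R_+$ be the ideal of $R$ spanned by $S\setminus\{1\}$. It contains the kernel of $R\to\bar R$.

\begin{lemma}\label{l:nak}
If $\mathfrak b$ is a finitely generated right ideal of $R$ with $\mathfrak b=\mathfrak bR_+$, then $\mathfrak b=0$.
\end{lemma}
\begin{proof}
By (R1), $S$ is left cancellative, and no non-empty word represents $1$. So setting $y<y\alpha$ for $\alpha\in A^+$ defines a strict partial order on $S$. Let $\Sigma$ be the union of the supports of a finite generating set of $\mathfrak b$. Each generator is a combination of the generators with coefficients in $R_+$. So the finite set $\Sigma$ has no minimal element, and is empty.
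\end{proof}

\begin{theorem}\label{t:coherent}
Under hypothesis \eqref{eq:hyp}, the algebra $R=KS$ is right coherent.
\end{theorem}
\begin{proof}
Let $H\colon R^m\to R^l$ be a homomorphism, and lift it to $\tilde H\colon F^m\to F^l$. For a subspace $U\subseteq F^l$, put $J_U=\tilde H(F^m)+UfF$ and define
\[
\theta_U\colon R^m\oplus(Z(J_U)\otimes R)\to J_U\otimes_FR
\]
to be induced by $\tilde H$ on the first summand and equal to $c_{J_U}$ on the second. The image of $U$ in $F^l/J_U$ lies in $Z(J_U)$, so $\theta_U$ is onto. Its target is free. Hence $P_U=\ker\theta_U$ is a direct summand of the free module $R^m\oplus(Z(J_U)\otimes R)$.

Write $P$ for $P_U$ when $U=F^l$. In this case the image of $c_{J_U}$ is the image of $F^lfF$, and $F^lfF$ is the kernel of $F^l\to R^l$. So the cokernel of $c_{J_U}$ is $J_U/F^lfF=H(R^m)$. It follows that the projection to $R^m$ maps $P$ onto $\ker H$. It therefore suffices to prove that $P$ is finitely generated.

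From now on $U$ ranges over finite-dimensional subspaces. The construction is compatible with inclusions, and direct limits are exact, so $P=\varinjlim P_U$. By Lemma~\ref{l:count}, each $P_U$ is finitely generated and
\[
\dim_D(P_U\otimes_RD)=m+\dim_KZ(J_U)-\operatorname{rank}J_U\le m .
\]
Hence $\dim_D(P\otimes_RD)\le m$. By Lemma~\ref{l:fg}(1), the projective $\bar R$-module $P\otimes_R\bar R$ is finitely generated. Choose $U_0$ such that $P_{U_0}\otimes_R\bar R$ maps onto it.

Since $\theta_U$ splits, $P_U\otimes_R\bar R$ is the kernel of $\theta_U\otimes_R\bar R$. By Lemma~\ref{l:inj}, its projection to $\bar R^m$ is injective. This projection factors through $P\otimes_R\bar R$, so the map $P_U\otimes_R\bar R\to P\otimes_R\bar R$ is injective too. Consequently $P_{U_0}\otimes_R\bar R$ maps onto $P_U\otimes_R\bar R$ for every $U\supseteq U_0$, and so
\begin{equation}\label{eq:onto}
P_U=(\text{image of }P_{U_0})+P_UR_+ .
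\end{equation}

Let $\varphi\colon P\to R$ be a homomorphism that vanishes on the image of $P_{U_0}$. For $U\supseteq U_0$, the image of $P_U$ under $\varphi$ is a finitely generated right ideal $\mathfrak b$, and $\mathfrak b=\mathfrak bR_+$ by \eqref{eq:onto}. By Lemma~\ref{l:nak} it is zero. Thus $\varphi=0$.

Now $P$ is a summand of a free module. All but finitely many coordinate maps vanish on the image of the finitely generated module $P_{U_0}$, and hence on $P$. So $P$ is a summand of a finitely generated free module.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:B}\textup{(1)}]
We return to the notation of Section~\ref{s:outline}. By symmetry, assume that $|p|\le|s|$. Then $n=|p|\le|s|<|v|\le|u|$. The words $u^\sharp,v^\sharp\in Q_1^*$ have different first letters. Their longest common suffix has length $|s|-n$, so it is shorter than both. Thus $M^\sharp$ satisfies \eqref{eq:hyp}, and the result follows from Theorem~\ref{t:coherent} and Proposition~\ref{p:sharp}.
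\end{proof}

\section{One-relator monoids with incoherent algebras}\label{s:examples}

It remains to prove Theorem~\ref{t:B}(3). An algebra with one homogeneous quadratic relation is graded coherent~\cite{Piontkovski}; our smallest example has degree four. In each example we find $x\in M$ whose right annihilator in $kM$ is not finitely generated. The module $kM/xkM$ is then finitely presented but not of type $\FP_2$.

\begin{lemma}\label{l:criterion}
Let $M=\lb A\mid u=v\rb$ and $x\in A^*$, and let $\mathfrak b$ be the right annihilator of $x$ in $kM$. Suppose there are infinitely many words $y=y'a$, with $a\in A$, such that:
\begin{enumerate}
\item neither $u$ nor $v$ is a factor of $y$;
\item $xy'$ is the only word with prefix $x$ that is equal to $xy'$ in $M$;
\item $y$ has non-zero coefficient in some element of $\mathfrak b$.
\end{enumerate}
Then $\mathfrak b$ is not finitely generated.
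\end{lemma}
\begin{proof}
Let $h\in\mathfrak b$. By (2), the coefficient of $y'$ in $h$ equals that of $xy'$ in $xh=0$. By (1), $y$ therefore has coefficient zero in $hb$ for every letter $b$. If $\mathfrak b$ were finitely generated, it would be spanned over $k$ by finitely many generators together with such products $hb$. So only finitely many of the words $y$ could satisfy (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:B}\textup{(3)}]
First let $M=\lb a,b\mid aaba=abab\rb$ and $x=aba$. The relation says that $xb=ax$. So for $m\ge1$,
\[
x\,b^m(aba-bab)=a^mab\,(aaba-abab)=0 .
\]
Thus $y=b^{m+1}ab$ satisfies conditions (1) and (3) of Lemma~\ref{l:criterion}. The words $a^{t+1}bab^{m+1-t}a$, for $0\le t\le m+1$, form a set that contains $xy'$ and is closed under applications of the relation. Only the one with $t=0$ begins with $x$. So (2) holds as well.

For general $i>j\ge0$, take $A=\{a,b,c,d,e\}$ and put
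\[
p=c^{i-j}d^j,\qquad z=ed^j,\qquad u=papbp,\qquad v=pbpz .
\]
The longest common prefix of $u$ and $v$ is $p$, and their longest common suffix is $d^j$. With $x=pbp$, the relation says that $xz=pax$. So for $m\ge1$,
\[
x\,z^m(apbp-bpz)=(pa)^mpb\,(u-v)=0 .
\]
The word $y=z^mbpz$ contains neither $u$ nor $v$, because its only letter $b$ is not preceded by $p$. Hence it satisfies (1) and (3). Let $z'$ be $z$ with its last letter removed, and consider the words
\[
(pa)^t\,x\,z^{m-t}\,bpz'\qquad(0\le t\le m).
\]
Each of $u$ and $v$ contains exactly one $b$. The second $b$ in a displayed word lies in no occurrence of $u$ or $v$, since it is neither preceded by $ap$ nor followed by $pz$. An application of the relation at the first $b$ changes $t$ by one within the stated range. So these are all the words equal to $xy'$ in $M$, and only the one with $t=0$ begins with $x$. This proves (2).
\end{proof}

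By Theorem~\ref{t:B}(1), all these monoids have left coherent algebras over every field. We do not know whether every one-relator monoid has an algebra that is coherent on at least one side. In characteristic zero, the only case not covered above is that in which the shorter side of the relation is a prefix or a suffix of the longer side, but not both. Theorem~A holds in that case too.

\end{document}
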